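\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sq}{\mathtt{Sq}}
\newcommand{\EqZ}{\mathtt{EqualZero}}
\newcommand{\GeZ}{\mathtt{LargerZero}}

\title{A Short Proof that Curved Constraints are \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miltzow and Schmiermann proved that constraint satisfaction over the reals with
linear constraints becomes \ER-complete once we allow any well-behaved curved
equality $f(x,y)=0$. They proved the same for any pair of well-behaved
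inequalities $f(x,y)\ge0$ and $g(x,y)\ge0$, one convexly and one concavely
curved. We give a short proof of both theorems, including the promise that all
solutions lie in a prescribed small box.

The new ingredient is a squaring gadget in which the input may be shifted by a
constant multiple of the output. Near the origin, the gadget accepts every point
of the exact parabola $y=x^2$, and it accepts only points with
$|y-x^2|=O(|x|^3)$. With it, one reduction handles equalities and inequalities
together. We need neither error variables nor the implicit function theorem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Hardness proofs for geometric problems such as packing represent real variables
by the positions of objects. Linear relations between these positions are
usually easy to arrange. A prescribed non-linear relation, say $xy=1$, is much
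harder to obtain, because the geometry dictates which curves appear. Miltzow and
Schmiermann~\cite{MS24} removed this obstacle by showing that almost any curve
will do. Their result is used in the \ER-hardness proofs for packing convex
polygons into a square~\cite{AMS24} and for the nesting bird box
problem~\cite{MMOS26}.

The reason behind the result is that a smooth curve with non-zero curvature
looks like a parabola at small scales. The original proof, which is the only one
we know of, makes this precise through a long sequence of reductions and
estimates. We show that a different gadget makes most of them unnecessary. We
first recall the setting, using the terminology of~\cite{MS24}.

\subsection{Constraint Satisfaction Problems}

Fix a finite set of relations on $\R$, called \emph{constraints}. A
\emph{constraint formula} $\Psi$ is a conjunction of such constraints, each
applied to some of $n$ real variables, with repetitions allowed. We write
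$V(\Psi)\subseteq\R^n$ for its set of solutions. The corresponding
\emph{continuous constraint satisfaction problem} (CCSP) asks whether $V(\Psi)$
is non-empty.

\subsection{Existential Theory of the Reals}

The problem ETR asks whether a given quantifier-free formula has a real
solution. The formula is built from variables, the constants $0$ and $1$,
addition, subtraction, multiplication, comparisons and Boolean connectives. Sets
defined by such formulas are called \emph{semi-algebraic}. The class \ER{}
consists of the problems with a polynomial-time many-one reduction to ETR;
see~\cite{SCM24} for a survey.

Apart from calculus, we use two classical facts. We quote both from
Matou\v{s}ek's lecture notes. The first goes back to Blum, Shub and
Smale~\cite{BSS89}. The second goes back to Grigor'ev and Vorobjov~\cite{GV88},
and explicit bounds are due to Basu and Roy~\cite{BR10}.

\begin{theorem}[{\cite[Proposition 3.2]{Mat14}}]\label{thm:feasible}
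It is \ER-hard to decide whether a multivariate polynomial, given as a term
built from variables and $0,1,+,-,\cdot$, has a real zero.
\end{theorem}

\begin{theorem}[{Ball theorem, \cite[Theorem 3.4]{Mat14}}]\label{thm:ball}
There is an absolute constant $\beta$ such that every non-empty set
$S\subseteq\R^n$ defined by a quantifier-free formula of length $L$ meets the
ball of radius $2^{2^{\beta L\log L}}$ around the origin. If $S$ is bounded,
then it is contained in this ball.
\end{theorem}

\subsection{Results}

\begin{definition}[Function constraints]
For $U\subseteq\R^2$ and $f\colon U\to\R$, let
\begin{align*}
\EqZ(f)&=\{p\in U: f(p)=0\}\cup(\R^2\setminus U),\\
\GeZ(f)&=\{p\in U: f(p)\ge0\}\cup(\R^2\setminus U).
\end{align*}
We abbreviate these constraints as $f(x,y)=0$ and $f(x,y)\ge0$. A solution of a
formula is \emph{domain adherent} if each function constraint is evaluated at a
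point of $U$. It is \emph{tight} if, in addition, the respective function
vanishes at each of these points.
\end{definition}

\begin{definition}[CE and CCI]
Fix $f,g\colon U\to\R$. An instance of the \emph{curved equality problem} (CE)
consists of a rational number $\delta>0$, written in binary, and a formula
$\Psi$ in $n$ variables with constraints
\[
x+y=z,\qquad x\ge0,\qquad x=\delta,\qquad \EqZ(f).
\]
It is promised that all solutions lie in $[-\delta,\delta]^n$ and are domain
adherent. The task is to decide whether $V(\Psi)\neq\emptyset$. The \emph{convex
concave inequality problem} (CCI) is defined in the same way, with the two
constraints $\GeZ(f)$ and $\GeZ(g)$ in place of $\EqZ(f)$.
\end{definition}

\begin{definition}[Well-behaved, curved, triple algebraic]
Let $U$ be a neighborhood of the origin. A $C^3$-function $f\colon U\to\R$ is
\emph{well-behaved} if, at the origin, it vanishes, its gradient does not
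vanish, and its first and second partial derivatives are rational. The curvature
of its zero set at the origin has the same sign as
\[
\kappa'(f)=\bigl(f_y^2f_{xx}-2f_xf_yf_{xy}+f_x^2f_{yy}\bigr)(0,0).
\]
The function is \emph{curved} if $\kappa'(f)\ne0$, \emph{convexly curved} if
$\kappa'(f)<0$, and \emph{concavely curved} if $\kappa'(f)>0$. It is
\emph{triple algebraic} if $U$, $\{f=0\}$ and $\{f\ge0\}$ are semi-algebraic.
\end{definition}

A function $T\colon\N\to\Q_{>0}$ is \emph{nicely computable} if $T(n)$ can be
computed, as a fraction of binary integers, in time polynomial in $n$. We
reprove the two main theorems of Miltzow and Schmiermann.

\begin{theorem}[{\cite[Theorem 1.11]{MS24}}]\label{thm:CE}
Let $f\colon U\to\R$ be well-behaved, curved and triple algebraic, and let $T$
be bounded and nicely computable. Then CE is \ER-complete, even if instances
with $n$ variables are required to have $\delta=T(n)$.
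\end{theorem}

\begin{theorem}[{\cite[Theorem 1.13]{MS24}}]\label{thm:CCI}
Let $f,g\colon U\to\R$ be well-behaved and triple algebraic, with $f$ convexly
curved and $g$ concavely curved, and let $T$ be bounded and nicely computable.
Then CCI is \ER-complete, even if instances with $n$ variables are required to
have $\delta=T(n)$.
\end{theorem}

As in~\cite{MS24}, hardness holds without the assumption that the functions are
triple algebraic.

\subsection{Discussion}

\paragraph{Earlier Ideas.}
We keep the strategy of Miltzow and Schmiermann. They create a doubly
exponentially small number by repeated approximate squaring, scale the instance
by it, and write products in terms of squares. They then use that a sufficiently
accurate approximate solution implies an exact one. The arguments in
Section~\ref{sec:hom} are also known: see Abrahamsen and Miltzow~\cite{AM19} for
the scaling, and Schaefer and \v{S}tefankovi\v{c}~\cite{SS17} and
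Matou\v{s}ek~\cite[Proposition 3.5]{Mat14} for the gap. Our contribution is the
gadget of Lemma~\ref{lem:gadget} and the direct reduction that it allows.

\paragraph{Comparison of the Proofs.}
The central reduction in~\cite{MS24} treats graphs of functions that differ from
$x^2$ by at most $|x|^3/10$. At scale $\eps$, even the intended solution
satisfies the simulated equations only approximately. The formula must therefore
compute a tolerance of order $\eps^3$ from $f$ and $g$. This tolerance has to be
bounded from above and from below, and both directions of the correctness proof
need error estimates. Five further reductions remove the restrictions on $T$, on
the cubic error, on the lower-order terms, on the explicit form and on the signs
of the derivatives. Two more give the equality case.

In our reduction, the intended solution consists of exact squares, so there is
no tolerance to compute and errors occur in only one direction. The reduction
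applies directly to the given $f$, $g$ and $T$. The intended solution is also
tight, so the same formula proves both theorems.

\subsection{Proof Overview}

\paragraph{The Obstacle.}
Consider the constraints $y\ge x^2+x^3$ and $y\le x^2-x^3$. Together they should
express that $y$ is about $x^2$, but they have no common solution with $x>0$. We
would like to relax them vertically by a multiple of $x^3$. However, no variable
with this value is at hand.

\paragraph{Horizontal Slack.}
We relax them horizontally instead. The parabola has slope $2x$, so a vertical
distance of order $x^3$ corresponds to a horizontal distance of order $x^2$. A
variable of that size is at hand, namely $y$ itself. In the example, we apply
the first constraint to $(x-y,y)$ and the second to $(x+y,y)$. For small $x>0$,
both now hold at $y=x^2$, and they still force a small $y$ to be $x^2+O(x^3)$.

\paragraph{Outline.}
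Section~\ref{sec:hom} puts ETR into a homogeneous form, which is unaffected by
scaling. Section~\ref{sec:main} builds the gadget for general $f$ and $g$, and
uses it both to create a tiny scale and to simulate the homogeneous system at
that scale.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{ETR-Homogeneous}\label{sec:hom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}[ETR-HOM]
An instance of ETR-HOM consists of an integer $k\ge1$, written in unary, and a
system $\Phi$ of equations of the forms
\[
x_a+x_b=x_c\qquad\text{and}\qquad x_ax_b=x_cx_d
\]
in variables $x_0,\dots,x_m$. Let $P=\{x\in[-1,1]^{m+1}:x_0=1\}$, and let
$V(\Phi)$ be the set of solutions in $P$. The \emph{error} $\mu(x)$ is the
largest absolute difference at $x$ between the two sides of an equation. It is
promised that if $V(\Phi)=\emptyset$, then $\mu(x)\ge2^{-2^k}$ for all $x\in P$.
The task is to decide whether $V(\Phi)\ne\emptyset$.
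\end{definition}

\begin{lemma}\label{lem:hom}
ETR-HOM is \ER-hard.
\end{lemma}

\begin{proof}
Start from a polynomial equation as in Theorem~\ref{thm:feasible}, and give
every subterm its own variable. A subtraction is a rearranged addition, and
$y=0$ is equivalent to $y+y=y$. So we obtain an equisatisfiable system $\Sigma$
of equations $y_a=1$, $y_a+y_b=y_c$ and $y_ay_b=y_c$ in variables
$y_1,\dots,y_s$. From the length of $\Sigma$, the ball theorem gives a
polynomially bounded $\ell$ such that $\Sigma$, if solvable, has a solution with
$|y_a|\le2^{2^\ell}$ for all $a$.

The variables of $\Phi$ are $x_0,\dots,x_s$ and $t_0,\dots,t_\ell$, where the
latter are other names for $x_{s+1},\dots,x_m$. We include the equations
$t_0+t_0=x_0$ and $t_it_i=t_{i+1}x_0$ for $0\le i<\ell$. We translate the three
types of equations of $\Sigma$ into
\[
x_ax_0=t_\ell x_0,\qquad x_a+x_b=x_c,\qquad x_ax_b=x_ct_\ell .
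\]
When $x_0=1$, these equations say precisely that $t_i=2^{-2^i}$ for all $i$ and
that $(x_1,\dots,x_s)/t_\ell$ solves $\Sigma$. By the choice of $\ell$, the
system $\Sigma$ is solvable if and only if $V(\Phi)\ne\emptyset$.

It remains to choose $k$. Write the equations of $\Phi$ as $p_j(x)=0$, and
consider the non-empty set
\[
S=\{(x,z)\in P\times\R: -1\le z\,p_j(x)\le1\text{ for all }j\}.
\]
From the length of this description, compute a polynomially bounded $k\ge1$ such
that the radius in the ball theorem is at most $2^{2^k}$. If
$V(\Phi)=\emptyset$, then $\mu$ has a positive minimum on the compact set $P$.
Hence $S$ is bounded and lies in the ball. For every $x\in P$ we have
$(x,1/\mu(x))\in S$, and therefore $\mu(x)\ge2^{-2^k}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the CCSP-Theorems}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Approximate Squaring}

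We first choose linear coordinates in which a curved function is close to a
multiple of $u^2-y$. For a $2\times2$ matrix $A$, we write $A(u,y)$ for the
image of the vector $(u,y)$.

\begin{lemma}\label{lem:taylor}
Let $f$ be well-behaved and curved. There are an integer $2\times2$ matrix $A$
and a number $\gamma$ with the same sign as $\kappa'(f)$ such that, near the
origin,
\[
f(A(u,y))=\gamma\,(u^2-y)+O\bigl(|u|^3+|uy|+y^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\nabla f=(f_x,f_y)$ and $H$ be the gradient and the Hessian at the origin,
and let $\kappa'=\kappa'(f)$. The rational vector $\mathbf t=(f_y,-f_x)$
satisfies $\nabla f\cdot\mathbf t=0$ and
$\mathbf t^{\mathsf T}H\mathbf t=\kappa'$. As $\nabla f$ is rational and
non-zero, there is a rational vector $\mathbf s$ with
$\nabla f\cdot\mathbf s=-\kappa'/2$. Take an integer $M\ge1$ that clears the
denominators of both vectors, and put $A(u,y)=Mu\,\mathbf t+M^2y\,\mathbf s$.
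In the Taylor expansion of $f(A(u,y))$, the coefficients of $u$, $y$ and $u^2$
are $0$, $-\gamma$ and $\gamma$, where $\gamma=M^2\kappa'/2$. The other two
quadratic terms and the remainder $O(|u|^3+|y|^3)$ are within the stated error.
\end{proof}

Now fix well-behaved functions $f,g\colon U\to\R$, with $f$ convexly curved and
$g$ concavely curved. Let $A,\gamma_f$ and $B,\gamma_g$ be given by
Lemma~\ref{lem:taylor} for $f$ and $g$ respectively, so that
$\gamma_f<0<\gamma_g$.

\begin{definition}[Squaring gadget]
For an integer $K\ge1$, the gadget $\Sq(x,y)$ with \emph{input} $x$ and
\emph{output} $y$ consists of two new variables $u,v$ and the constraints
\[
|u-x|\le Ky,\qquad |v-x|\le Ky,\qquad f(A(u,y))\ge0,\qquad g(B(v,y))\ge0 .
\]
\end{definition}

\begin{lemma}\label{lem:gadget}
There are constants $K,C\ge1$ and $r>0$, with $K$ an integer, such that $A$ and
$B$ map $[-r,r]^2$ into $U$ and the following hold.
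\begin{enumerate}
\item[(a)] If $|x|\le r/2$, then $\Sq(x,x^2)$ has a tight solution with
$|u|,|v|\le2|x|$.
\item[(b)] If $x,y,u,v\in[-r,r]$ satisfy $\Sq(x,y)$, then $|y-x^2|\le C|x|^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=(f\circ A)/\gamma_f$ and $G=(g\circ B)/\gamma_g$. By
Lemma~\ref{lem:taylor}, there are $0<r\le1$ and an integer $C_0\ge1$ such that,
on $[-r,r]^2$, both functions are defined and
\begin{equation}\label{eq:taylor}
|F(u,y)-(u^2-y)|\le C_0\bigl(|u|^3+|uy|+y^2\bigr),
\end{equation}
with the same bound for $G$. On this square, the function constraints of the
gadget read $F(u,y)\le0\le G(v,y)$. Set $K=11C_0$, and decrease $r$ so that
$Kr\le1$.

(a) Let $u=x+\theta x^2$ with $\theta\in[-K,K]$. Then $|u-x|\le Kx^2$. Also
$|\theta x|\le1$, so $|u|\le2|x|\le r$. By~\eqref{eq:taylor},
\[
\bigl|F(u,x^2)-\theta x^3(2+\theta x)\bigr|\le C_0(8+2+1)|x|^3=K|x|^3 .
\]
Since $2+\theta x\ge1$, the term $\theta x^3(2+\theta x)$ is at least $K|x|^3$
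at one of the endpoints $\theta=\pm K$, and at most $-K|x|^3$ at the other. So
$F(u,x^2)$ is non-negative at one endpoint and non-positive at the other. By the
intermediate value theorem, it vanishes for some $\theta$. The same argument
with $G$ gives $v$.

(b) The linear constraints imply $y\ge0$ and $u,v=x+O(y)$. We substitute this
into~\eqref{eq:taylor}, using $u^2=x^2+O(|x|y+y^2)$ and $|u|^3=O(|x|^3+y^3)$,
and likewise for $v$. It follows that $F(u,y)$ and $G(v,y)$ both differ from
$x^2-y$ by at most
\[
\Delta=C_1\bigl(|x|^3+|x|y+y^2\bigr),
\]
where $C_1\ge1$ depends only on $C_0$ and $K$. As $F(u,y)\le0\le G(v,y)$, we get
$|y-x^2|\le\Delta$. Decrease $r$ so that $C_1r\le1/4$; this preserves~(a). Then
$y-x^2\le\Delta\le x^2/4+y/2$, so $y\le3x^2$. Hence $\Delta\le13C_1|x|^3$, and
we take $C=13C_1$.
\end{proof}

\subsection{Reduction to Curved Constraints}

\begin{lemma}\label{lem:reduction}
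Fix $f,g$ as above and a constant $D>0$. From an instance $(\Phi,k)$ of ETR-HOM,
we can compute in polynomial time a CCI formula $\Psi$, in which $\delta$ occurs
only as a symbol, such that the following hold for every value $\delta\in(0,D]$.
\begin{enumerate}
\item[(i)] Every solution of $\Psi$ is domain adherent and has all coordinates
in $[-\delta,\delta]$.
\item[(ii)] If $V(\Phi)\ne\emptyset$, then $\Psi$ has a tight solution.
\item[(iii)] If $V(\Psi)\ne\emptyset$, then $V(\Phi)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K,C,r$ be as in Lemma~\ref{lem:gadget}. We first describe $\Psi$ using
integer linear forms, and then express these forms by additions.

\paragraph{Reduction.}
Introduce variables $e_0,\dots,e_k$ and $X_0,\dots,X_m$, with the constraints
\begin{equation}\label{eq:scale}
\Sq(e_i,e_{i+1})\quad(0\le i<k),\qquad X_0=e_k,\qquad
|X_a|\le e_k\quad(1\le a\le m).
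\end{equation}
For each equation $x_a+x_b=x_c$ of $\Phi$, impose $X_a+X_b=X_c$. For each
equation $x_ax_b=x_cx_d$, introduce four new variables $Y_1,\dots,Y_4$ and
impose
\begin{equation}\label{eq:product}
\begin{gathered}
\Sq(X_a+X_b,Y_1),\quad \Sq(X_a-X_b,Y_2),\quad
\Sq(X_c+X_d,Y_3),\quad \Sq(X_c-X_d,Y_4),\\
Y_1-Y_2=Y_3-Y_4 .
\end{gathered}
\end{equation}
For every variable $w$ introduced so far, including those inside the gadgets,
impose
\begin{equation}\label{eq:range}
|w|\le2e_0 .
\end{equation}

All of this is a conjunction of conditions $\lambda\ge0$,
$f(\lambda,\lambda')\ge0$ and $g(\lambda,\lambda')\ge0$. Here $\lambda$ and
$\lambda'$ are signed sums of at most $W$ variables, counted with repetition,
and $W$ depends only on $A$, $B$ and $K$. Fix an integer $N\ge2W$ with
$D/N\le\min\{r/4,\,1/(16C)\}$. The last constraint is $Ne_0=\delta$. It
guarantees
\begin{equation}\label{eq:small}
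0<e_0\le\min\{r/4,\,1/(16C)\}.
\end{equation}

To express the linear forms, add a variable $\sigma_0$ with
$\sigma_0+\sigma_0=\sigma_0$. For each signed sum $\pm w_1\pm\dots\pm w_j$,
including $Ne_0=e_0+\dots+e_0$, add new variables $\sigma_1,\dots,\sigma_j$ for
its partial sums. Impose $\sigma_{i-1}+w_i=\sigma_i$ or
$\sigma_i+w_i=\sigma_{i-1}$, according to the sign in front of $w_i$, and use
$\sigma_j$ in place of the sum. The new variables are determined by the old ones
and do not restrict them. The result is a CCI formula $\Psi$. Since $W$ and $N$
are constants, the construction takes polynomial time.

\paragraph{Range and domain.}
Consider any solution. By~\eqref{eq:range}, every variable, including the
partial sums, has absolute value at most $\max\{2W,N\}\,e_0=\delta$.
By~\eqref{eq:range} and~\eqref{eq:small}, the values $x,y,u,v$ of every gadget
lie in $[-4e_0,4e_0]\subseteq[-r,r]$. In particular $A(u,y),B(v,y)\in U$. This
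proves~(i). It also shows that Lemma~\ref{lem:gadget}(b) applies to every
gadget.

\paragraph{From $V(\Phi)$ to $V(\Psi)$.}
Let $x\in V(\Phi)$. Set $e_0=\delta/N$, $e_{i+1}=e_i^2$ and $X_a=e_kx_a$, and
let each $Y_j$ be the exact square of the input of its gadget. The linear
constraints in~\eqref{eq:scale} and the equations $X_a+X_b=X_c$ hold, and
in~\eqref{eq:product} we have
\[
Y_1-Y_2=4X_aX_b=4X_cX_d=Y_3-Y_4 .
\]
As $k\ge1$, we have $2e_k\le2e_0^2\le e_0$. So all $X_a$, and the inputs and
outputs of all gadgets, have absolute value at most $e_0\le r/2$.
Lemma~\ref{lem:gadget}(a) gives a tight solution of each gadget with
$|u|,|v|\le2e_0$. Thus~\eqref{eq:range} holds as well, which proves~(ii).

\paragraph{From $V(\Psi)$ to $V(\Phi)$.}
Take a solution of $\Psi$. By~\eqref{eq:small}, we have $0<8Ce_0\le1/2$.
Whenever $0<8Ce_i\le1/2$, Lemma~\ref{lem:gadget}(b) gives
$e_i^2/2\le e_{i+1}\le2e_i^2$, and hence $0<8Ce_{i+1}<(8Ce_i)^2$. By induction,
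$\eps=e_k$ satisfies
\[
0<8C\eps<2^{-2^k}.
\]
Put $x_a=X_a/\eps$. By~\eqref{eq:scale}, the point $x$ lies in $P$, and it
satisfies the additions of $\Phi$ exactly. In~\eqref{eq:product}, each input has
absolute value at most $2\eps$. So each $Y_j$ differs from the square of its
input by at most $8C\eps^3$. From $Y_1-Y_2=Y_3-Y_4$ we get
$|4X_aX_b-4X_cX_d|\le32C\eps^3$, that is,
\[
|x_ax_b-x_cx_d|\le8C\eps<2^{-2^k}.
\]
Thus $\mu(x)<2^{-2^k}$, and the promise of ETR-HOM implies
$V(\Phi)\neq\emptyset$. This proves~(iii).
\end{proof}

\subsection{Inequality and Equality Constraints}

\begin{proof}[Proof of Theorems~\ref{thm:CE} and~\ref{thm:CCI}]
Both problems are in \ER. Indeed, for triple algebraic functions each function
constraint is described by a fixed quantifier-free formula, and $x=\delta$ is
described by a formula of length polynomial in the bit size of $\delta$.

For the hardness of CCI, we reduce from ETR-HOM, which is \ER-hard by
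Lemma~\ref{lem:hom}. Let $D$ be an upper bound on $T$. Compute the formula
$\Psi$ of Lemma~\ref{lem:reduction}, let $n$ be its number of variables, and
compute $\delta=T(n)$. By~(i), the instance $(\delta,\Psi)$ satisfies the
promise. By~(ii) and~(iii), it has the same answer as $(\Phi,k)$.

For the hardness of CE, note that $\EqZ(-f)=\EqZ(f)$ and
$\kappa'(-f)=-\kappa'(f)$. So we may assume that $f$ is convexly curved, and
then $g=-f$ is concavely curved. Construct $(\delta,\Psi)$ for this pair as
before, and replace every function constraint by $\EqZ(f)$ on the same
variables. Every solution of the new formula is a solution of $\Psi$, so~(i)
and~(iii) remain true. Every tight solution of $\Psi$ solves the new formula,
so~(ii) remains true as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM19}
M.~Abrahamsen and T.~Miltzow.
Dynamic toolbox for ETRINV.
arXiv:1912.08674, 2019.

\bibitem{AMS24}
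M.~Abrahamsen, T.~Miltzow, and N.~Seiferth.
Framework for \ER-completeness of two-dimensional packing problems.
\emph{TheoretiCS} 3, Article 11, 2024.

\bibitem{BR10}
S.~Basu and M.-F.~Roy.
Bounding the radii of balls meeting every connected component of semi-algebraic
sets.
\emph{Journal of Symbolic Computation} 45(12):1270--1279, 2010.

\bibitem{BSS89}
L.~Blum, M.~Shub, and S.~Smale.
On a theory of computation and complexity over the real numbers:
NP-completeness, recursive functions and universal machines.
\emph{Bulletin of the American Mathematical Society} 21(1):1--46, 1989.

\bibitem{GV88}
D.~Yu.~Grigor'ev and N.~N.~Vorobjov.
Solving systems of polynomial inequalities in subexponential time.
\emph{Journal of Symbolic Computation} 5(1--2):37--64, 1988.

\bibitem{Mat14}
J.~Matou\v{s}ek.
Intersection graphs of segments and \ER.
arXiv:1406.2636, 2014.

\bibitem{MMOS26}
L.~Meijer, T.~Miltzow, J.~Ockenfels, and M.~Stojakovi\'c.
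The nesting bird box problem is \ER-complete: Sharp hardness results for the
hidden set problem.
arXiv:2604.26749, 2026.

\bibitem{MS24}
T.~Miltzow and R.~F.~Schmiermann.
On classifying continuous constraint satisfaction problems.
\emph{TheoretiCS} 3, Article 10, 2024. Preliminary version in FOCS 2021;
arXiv:2106.02397.

\bibitem{SCM24}
M.~Schaefer, J.~Cardinal, and T.~Miltzow.
The existential theory of the reals as a complexity class: A compendium.
arXiv:2407.18006, 2024.

\bibitem{SS17}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Fixed points, Nash equilibria, and the existential theory of the reals.
\emph{Theory of Computing Systems} 60(2):172--193, 2017.

\end{thebibliography}

\end{document}
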